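\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
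\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tp}{top}

\title{Drinfeld--Sokolov Hierarchies, Terminating Sato--Zhou Expansions, and Polynomial Tau Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cafasso, du Crest de Villeneuve and Yang expanded a power $\tau^{1/\kappa}$ of a tau function of the Drinfeld--Sokolov hierarchy of $\g$-type in generalized Schur polynomials. For every simple Lie algebra $\g$, we determine exactly when this expansion terminates, and we show that $\tau$ itself is then a polynomial. We list all polynomial tau functions without repetition. For each of them we give a formula consisting of one finite determinant, the degree, and a hook formula for the leading coefficient. As applications, we extend the classical descriptions of rational KdV solutions to all types, and we show that, with at most eleven exceptions for $\g$, nilpotent data do not produce all polynomial tau functions up to shifts of the times.
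\end{abstract}

\section{Introduction}

Each complex simple Lie algebra $\g$ determines an integrable hierarchy of evolutionary PDEs, the Drinfeld--Sokolov (DS) hierarchy of $\g$-type \cite{DS}, whose solutions are encoded by tau functions \cite{BDY,Wu}. For $\g=\mathrm{sl}_2(\CC)$ it is the KdV hierarchy. Cafasso, du Crest de Villeneuve and Yang \cite{CDY} extended Sato's Schur expansion to these hierarchies. Their Sato--Zhou type formula depends on a faithful representation, and it expands the power $\tau^{1/\kappa}$, where $1/\kappa$ is the Dynkin index of that representation. For $E_8$ this exponent is at least $60$. They observed that the expansion is finite for nilpotent data, and in their examples the root $\tau$ was again a polynomial. This leaves three questions: when the expansion terminates, whether $\tau$ is then a polynomial, and what all the polynomial tau functions are. The last one goes back to Kac and Wakimoto \cite{KW}. We answer the three questions for every $\g$.

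Polynomial tau functions are well understood when free fermions are available. After the KdV case \cite{AM}, Kac and van de Leur described them for the KP, Gelfand--Dickey, BKP, DKP and CKP hierarchies and several reductions \cite{KL1,KL2,KL3}. For orthogonal algebras, Bertola, Del Monte and Harnad \cite{BDH} extracted the square root in the Sato--Zhou formula as a Pfaffian. For simply-laced $\g$, Wu's equivalence with the Kac--Wakimoto equations \cite{Wu}, combined with \cite{KW,PK}, describes the polynomial tau functions as a loop group orbit. That argument identifies the basic representation with the ring of polynomials in the times, which is not possible in types $B$, $C$, $F$, $G$. Our argument uses no bilinear equations and is the same in all types.

We give two applications. Theorem~\ref{rational} shows that the solutions with a polynomial tau function are exactly those that are rational in $x$ and vanish at infinity. It also characterizes their initial data by the absence of monodromy. This extends results of Airault--McKean--Moser \cite{AMM}, Adler--Moser \cite{AM} and Duistermaat--Gr\"unbaum \cite{DG} from $\mathrm{sl}_2$ to all $\g$. Theorem~\ref{nilpotent} disproves the expectation of \cite[Section~4]{CDY} that nilpotent data give all polynomial tau functions up to shifts of the times.

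To state the main result we fix notation, which is mostly that of \cite{CDY}. Let $\g$ have rank $n$, Coxeter number $h$, dual Coxeter number $h^\vee$ and exponents $m_1,\dots,m_n$. Let $\h$ be a Cartan subalgebra, $\triangle$ the root system, $\theta$ the highest root, and $E_i,F_i,H_i$ Weyl generators. Let $Q^\vee=\bigoplus_i\ZZ H_i$, and define $\rho^\vee\in\h$ by $\alpha(\rho^\vee)=\hgt\alpha$. The invariant form is normalized by $(\theta|\theta)=2$. Choose root vectors $E_\alpha$ with $(E_\theta|E_{-\theta})=1$.

The loop algebra $L(\g)=\g[\lambda^{\pm1}]$ has the principal gradation $\deg\lambda^kE_\alpha=\hgt\alpha+kh$. Put $I_+=\sum_iE_i$ and $\Lambda=I_++\lambda E_{-\theta}$. The centralizer of $\Lambda$ is abelian. It has a basis $\Lambda_\ell$ indexed by $E=\bigsqcup_a(m_a+h\ZZ)$, with
\[
\deg\Lambda_\ell=\ell,\qquad \Lambda_1=\Lambda,\qquad \Lambda_{\ell+h}=\lambda\Lambda_\ell,\qquad (\Lambda_{m_a}|\Lambda_{m_b})=h\lambda\,\delta_{a+b,n+1}.
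\]
The times $\bt=(t_\ell)$ are indexed by the positive part $E_+$ of $E$. We set $\deg t_\ell=\ell$, $\p_\ell=\p/\p t_\ell$ and $\xi=\xi(\bt)=\sum_{\ell\in E_+}t_\ell\Lambda_\ell$. Let $G$ be the simply connected group of $\g$, and put
\[
\cX=\lambda^{-1}\g[[\lambda^{-1}]],\qquad G_1[\lambda^{-1}]=\{\gamma\in G[\lambda^{-1}]:\gamma(\infty)=1\}.
\]
The symbol $\Res$ denotes the coefficient of $\lambda^{-1}$.

Fix a faithful representation $\pi\colon\g\to\mathrm{gl}(m,\CC)$, with a basis of weight vectors $\mathsf e_1,\dots,\mathsf e_m$ ordered so that the $\pi(E_i)$ are strictly lower triangular. Give $\lambda^k\mathsf e_j$ the index $km+j-1$. For a matrix series $M$ in $\lambda$, let $\mathbb L(M)$ be the $\ZZ\times\ZZ$ matrix of multiplication by $M$. We usually omit $\pi$ from the notation.

\begin{Definition}[cf.\ \cite{CDY}]
For a partition $\nu$ of length $\ell(\nu)$ and for $X\in\cX$, put
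\[
s_\nu[M]=\det\bigl(\mathbb L(M)_{i-1,\,j-\nu_j-1}\bigr)_{i,j=1}^{\ell(\nu)},\qquad
r_{X,\nu}=\det\bigl(\mathbb L(e^X)_{i-\nu_i-1,\,j-1}\bigr)_{i,j=1}^{\ell(\nu)}.
\]
The polynomials $s_\nu=s_\nu[e^\xi]$ are the Schur polynomials of $(\g,\pi)$-type.
\end{Definition}

Define $\kappa$ by $(a|b)=\kappa\operatorname{Tr}\pi(a)\pi(b)$. The main theorem of \cite{CDY} says that $(\sum_\nu r_{X,\nu}s_\nu)^\kappa$ is a tau function, and it gives Giambelli formulas for $s_\nu$ and $r_{X,\nu}$.

Let $\hat\g=L(\g)\oplus\CC K$ be the central extension with cocycle $\Res(\p_\lambda A|B)$. Its Chevalley generators are $e_0=\lambda E_{-\theta}$, $f_0=\lambda^{-1}E_\theta$ and $e_i=E_i$, $f_i=F_i$. Let $V=\bigoplus_{d\ge0}V_d$ be the basic representation. Thus $K=1$, the space $V_0=\CC v_0$ is killed by $\g[\lambda]$, and each $f_i$ raises the degree by one. Write $\langle v\rangle$ for the coefficient of $v_0$ in $v\in\widehat V=\prod_dV_d$.

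\begin{Definition}
For $v\in\widehat V$ put $\sigma(v)=\langle e^{\xi}v\rangle\in\CC[[\bt]]$. For $X\in\cX$ put $\tau_X=\sigma(e^Xv_0)$.
\end{Definition}

The extremal weights of $V$ are indexed by $\beta\in Q^\vee$, the restriction of the weight to $\h$ being $(\beta|\cdot)$. We normalize the extremal vectors $v_\beta$ in the usual way: starting from $v_0$, if $v$ is normalized and $[e_i,f_i]v=kv$ with $k>0$, then $f_i^kv/k!$ is normalized.

\begin{Definition}
For $\beta\in Q^\vee$ put
\begin{gather*}
I(\beta)=\{(\alpha,k)\in\triangle\times\ZZ:\ \hgt\alpha+kh>0,\ \alpha(\beta)+k<0\},\\
d(\beta)=\frac h2(\beta|\beta)-(\rho^\vee|\beta),\qquad
H(\beta)=\prod_{(\alpha,k)\in I(\beta)}(\hgt\alpha+kh)^{2|\alpha(\beta)+k|/(\alpha|\alpha)}.
\end{gather*}
Fix an order on the finite set $I(\beta)$. For $a\in\CC^{I(\beta)}$ put
\[
g_\beta(a)=\prod_{(\alpha,k)\in I(\beta)}\exp\bigl(a_{\alpha,k}\lambda^kE_\alpha\bigr),\qquad
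\tau_{\beta,a}=\sigma\bigl(g_\beta(a)v_\beta\bigr),\qquad S_\beta=\sigma(v_\beta).
\]
Let $\nu(\beta)$ be the partition $\nu$ such that $\lambda^{-\pi(\beta)}\CC^m[\lambda]$ is spanned by the basis vectors with indices $j-\nu_j-1$, $j\geq1$.
\end{Definition}

Tau functions are formal series with nonzero constant term. To allow zeros at the origin, we call a polynomial $P$ a \emph{polynomial tau function} if some shift $P(\bt+\bc)$ is a tau function. Shifts $\bc$ always have finitely many nonzero entries.

\begin{Theorem}\label{main}
Let $\g$ be any simple Lie algebra and $\pi$ any faithful representation.
\begin{enumerate}
\item[\rm(i)] The map $X\mapsto\tau_X$ is a bijection from $\cX$ onto the set of tau functions of the DS hierarchy of $\g$-type with $\tau(0)=1$. The number $1/\kappa$ is a positive integer, and
\begin{equation}\label{SZ}
\sum_\nu r_{X,\nu}s_\nu=\tau_X^{1/\kappa}.
\end{equation}
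\item[\rm(ii)] For $X\in\cX$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] only finitely many $r_{X,\nu}$ are nonzero;
\item[\rm(b)] the sum \eqref{SZ} is a polynomial;
\item[\rm(c)] $\tau_X$ is a polynomial;
\item[\rm(d)] $e^X\in G_1[\lambda^{-1}]$.
\end{enumerate}
\item[\rm(iii)] The polynomial tau functions are exactly the polynomials $C\tau_{\beta,a}$ with $C\in\CC^*$, $\beta\in Q^\vee$ and $a\in\CC^{I(\beta)}$. The triple $(C,\beta,a)$ is unique. For a nonzero constant $C_{\beta,\pi}$ we have
\begin{equation}\label{onedet}
\tau_{\beta,a}^{1/\kappa}=C_{\beta,\pi}\;s_{\nu(\beta)}\bigl[e^\xi g_\beta(a)\bigr].
\end{equation}
The polynomial $\tau_{\beta,a}$ has degree $d(\beta)$, its top homogeneous part is $S_\beta$, and
\begin{equation}\label{hook}
S_\beta(t_1,0,0,\dots)=\frac{t_1^{d(\beta)}}{H(\beta)}.
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{Remark}
Part (i) is known in substance. Tau functions are described through the basic representation or the level one line bundle in \cite{HM,Saf,Wu}, building on \cite{BF,KW}. The exponent $1/\kappa$ appears in \cite{CW,KNR}. We include a proof because its ingredients are needed later. The contribution of the theorem lies in (ii) and (iii), outside the special cases recalled above.
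\end{Remark}

\begin{Remark}
Formulas \eqref{onedet} and \eqref{hook} determine $\tau_{\beta,a}$ from one finite determinant, without any computation in $V$. By (ii), a terminating sum \eqref{SZ} is always a perfect power. For the adjoint representation of $E_8$ it is the $60$th power of a polynomial.
\end{Remark}

\noindent\textbf{Organization of the paper.} Section~\ref{s2} collects the facts that we use. Section~\ref{s3} contains the proof of Theorem~\ref{main}. Section~\ref{s4} contains the two applications and some examples.

\section{Review of the DS hierarchy and of the affine Grassmannian}\label{s2}

\subsection{The hierarchy}

Put $\fb=\g^{\le0}$, $\fn=\g^{<0}$ and $N=\exp\fn$. Let $\fu=\fn\oplus\cX$ be the algebra of series of negative principal degree, and let $\fs\subset\fu$ consist of the series $\sum_{\ell<0}c_\ell\Lambda_\ell$. Each element of $\exp\fu$ is uniquely a product $e^Xn_0$ with $X\in\cX$ and $n_0\in N$. The subscripts $+$ and $-$ denote the parts of a series with nonnegative and with negative powers of $\lambda$.

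The following facts are from \cite{DS} and \cite[Sections~1 and~2]{BDY}. An operator $\cL=\p_x+\Lambda+q(x)$ with $q\in\fb[[x]]$ can be written as
\[
\cL=\Psi^{-1}(\p_x+\Lambda)\Psi,\qquad \Psi\in\exp\fu[[x]].
\]
The resolvents $R_\ell=\Psi^{-1}\Lambda_\ell\Psi$ do not depend on the choice of $\Psi$. They commute with $\cL$, and their coefficients are differential polynomials in $q$. Fix homogeneous elements $b_i$ of degree $-m_i$ spanning a complement of $[I_+,\fn]$ in $\fb$. A unique $N$-valued gauge transformation, which is a differential polynomial in $q$, brings $\cL$ to the form
\[
\cL^{\rm can}=\p_x+\Lambda+\sum_{i=1}^nu^ib_i .
\]

The flows $\p_\ell\cL=[(R_\ell)_+,\cL]$ induce commuting evolution equations for $u=(u^1,\dots,u^n)$. These form the DS hierarchy. We use the signs of \cite{BDY}, for which $x=-t_1$. A formal solution is determined by its initial data $u(x)$, obtained by setting $t_\ell=0$ for $\ell>1$. A tau function of the solution is a series $\tau$ with $\tau(0)\neq0$ and
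\[
\p_k\p_\ell\log\tau=\Omega_{k,\ell}:=\Res\bigl(\p_\lambda(R_k)_+\,\big|\,R_\ell\bigr).
\]
This is the definition of \cite[Section~1.2]{BDY}, written coefficient by coefficient. The $\Omega_{k,\ell}$ are symmetric and gauge invariant. The solution fixes $\tau$ up to a factor $C\exp\sum c_\ell t_\ell$.

Give $\p_x^ju^i$ the weight $m_i+1+j$. Then $\Omega_{k,\ell}$ and $\p_\ell u^i$ are homogeneous differential polynomials of weights $k+\ell$ and $m_i+1+\ell$. For $\cL^{\rm can}$, the component of $R_1$ of principal degree $-j$ is homogeneous of weight $j+1$.

Finally, pair the identity $h\lambda\p_\lambda\Lambda_\ell+[\rho^\vee,\Lambda_\ell]=\ell\Lambda_\ell$ with $\Lambda_{m_b}$. This gives
\begin{equation}\label{pairing}
(\p_\lambda\Lambda_{m_a+jh}\,|\,\Lambda_{m_b})=(m_a+jh)\,\lambda^j\,\delta_{a+b,n+1}.
\end{equation}

\subsection{The affine Grassmannian}\label{grass}

Let $\cO=\CC[[\lambda]]$, $\cK=\CC((\lambda))$ and $\Gr=G[\lambda^{\pm1}]/G[\lambda]=G(\cK)/G(\cO)$. We use the following facts; see \cite[Chapter~12]{Kac} and \cite[Chapters~6, 7 and~13]{Kumar}.

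\begin{enumerate}
\item[(G1)] The loop group acts projectively on $V$. The map $p=\gamma G[\lambda]\mapsto v_p=\gamma v_0$ is a $G(\cO)$-equivariant embedding of $\Gr$ in $\PP(V)$. The point $\lambda^{-\beta}$ corresponds to $v_\beta\in V_{d(\beta)}$.
\item[(G2)] (Bruhat decomposition.) Each point of $\Gr$ equals $g_\beta(a)\lambda^{-\beta}$ for a unique pair $(\beta,a)$.
\item[(G3)] (Big cell.) The group $G_1[\lambda^{-1}]$ embeds in $\Gr$ as the open set where $\langle v_p\rangle\ne0$.
\end{enumerate}

If $p=e^X\in G_1[\lambda^{-1}]$, then $v_p$ is proportional to $e^Xv_0$. Indeed, $\g[\lambda]$ acts on $e^{-X}v_p\in\widehat V$ by scalars. These vanish because $\g[\lambda]$ is perfect, and the only vectors killed by $\g[\lambda]$ are the multiples of $v_0$. In particular $e^Xv_0$ lies in $V$.

Shifts of the times act on $\Gr$ through the elements $e^{\xi(\bc)}\in G(\cO)$, and for $v\in V$ we have
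\begin{equation}\label{shift}
\sigma(v)(\bt+\bc)=\sigma\bigl(e^{\xi(\bc)}v\bigr)(\bt).
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{s3}

\subsection{Recovering $X$ from its tau function}

Let $\cA$ be the ring of polynomials in the coefficients of $X\in\cX$. It is positively graded: the coordinates on the part of $\cX$ of principal degree $-j$ have degree $j$. Put $w_\ell=\langle\Lambda_\ell e^Xv_0\rangle\in\cA$.

\begin{Lemma}\label{flow}
For each $X\in\cX$ there is a unique series $\Theta(\bt)=e^{X(\bt)}$ with $X(\bt)\in\cX[[\bt]]$, $X(0)=X$ and
\begin{equation}\label{SW}
\p_\ell\Theta=\Theta\,(R_\ell)_-=\Lambda_\ell\Theta-\Theta\,(R_\ell)_+,\qquad R_\ell=\Theta^{-1}\Lambda_\ell\Theta .
\end{equation}
The operator $\cL=\Theta^{-1}(\p_x+\Lambda)\Theta$ defines a solution of the DS hierarchy with tau function $\tau_X$, and $\p_\ell\log\tau_X=w_\ell(X(\bt))$.
\end{Lemma}

\begin{proof}
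First regard $\Theta=e^X$ as a loop with coefficients in $\cA$. The formula $D_\ell\Theta=\Theta(R_\ell)_-$ defines a derivation $D_\ell$ of $\cA$. On $\widehat V$ the operator $\Theta^{-1}\Lambda_\ell\Theta$ equals $R_\ell$ plus a scalar. Since $\langle\Theta v\rangle=\langle v\rangle$ and $\langle R_\ell v_0\rangle=0$, this scalar is $w_\ell$. Hence
\begin{equation}\label{Dw}
\Lambda_\ell\Theta v_0=\Theta\bigl((R_\ell)_-+w_\ell\bigr)v_0=(D_\ell+w_\ell)\,\Theta v_0 .
\end{equation}
The $\Lambda_\ell$ with $\ell>0$ commute on $\widehat V$, so $([D_k,D_\ell]+D_kw_\ell-D_\ell w_k)\Theta v_0=0$. The coefficient of $v_0$ gives $D_kw_\ell=D_\ell w_k$. Therefore the $\cX$-valued element $\Theta^{-1}[D_k,D_\ell]\Theta$ kills $v_0$. It vanishes, because
\begin{equation}\label{two}
\langle AYv_0\rangle=\Res(\p_\lambda A|Y)\qquad\text{for } A\in\g[\lambda],\ Y\in\g((\lambda^{-1})).
\end{equation}
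So the $D_\ell$ commute, and $f(X(\bt))=(e^{\sum t_\ell D_\ell}f)(X)$, $f\in\cA$, defines the unique solution of \eqref{SW}.

By \eqref{Dw}, the derivative $\p_{\ell_1}\cdots\p_{\ell_r}\tau_X(0)$ is the value at $X$ of $(D_{\ell_1}+w_{\ell_1})\cdots(D_{\ell_r}+w_{\ell_r})1$. These are also the derivatives at $0$ of the solution of the compatible system $\p_\ell\tau=w_\ell(X(\bt))\tau$, $\tau(0)=1$. This proves the formula for $\p_\ell\log\tau_X$.

Since $x=-t_1$, we have $\cL=\p_x+(R_1)_+=\p_x+\Lambda+[E_{-\theta},\Res X(\bt)]$, and the last term lies in $\fb$. The $R_\ell$ are the resolvents of $\cL$, and $\p_\ell\cL=[\cL,(R_\ell)_-]=[(R_\ell)_+,\cL]$. Finally, \eqref{two} gives
\[
\p_k\p_\ell\log\tau_X=\langle\Lambda_\ell\Theta(R_k)_-v_0\rangle=\langle(R_\ell)_+(R_k)_-v_0\rangle=\Omega_{\ell,k}.\qedhere
\]
\end{proof}

The next lemma is a version of the existence of normal coordinates for the DS hierarchy; cf.\ \cite{BDY}.

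\begin{Lemma}\label{generate}
The ring $\cA$ is generated by the functions
\[
w_{k,\ell}(X)=(\p_1^k\p_\ell\log\tau_X)(0)=(D_1^kw_\ell)(X),\qquad k\geq0,\ \ell\in E_+.
\]
\end{Lemma}

\begin{proof}
The $w_{k,\ell}$ are homogeneous of positive degree. So it suffices to show that their linear parts span the linear functions in $\cA$, which we identify with $\g[\lambda]$ through $\Res(\cdot|\cdot)$. By \eqref{two}, the linear part of $w_{k,\ell}$ is
\[
\langle\Lambda_\ell\Lambda^kXv_0\rangle=\Res(\p_\lambda\Lambda_\ell\,|\ad_\Lambda^kX)=(-1)^k\Res(\ad_\Lambda^k\p_\lambda\Lambda_\ell\,|\,X).
\]
The degrees in $\g[\lambda]$ are bounded below, and $\ad_\Lambda$ raises the degree. It is therefore enough to prove that the $\p_\lambda\Lambda_\ell$ span $M=\g[\lambda]/[\Lambda,\g[\lambda]]$.

The space $M$ is a graded $\CC[\lambda]$-module, and $M/\lambda M=\g/[I_+,\g]$ has dimension $n$. Thus $M$ has $n$ generators. Consider the $\CC[\lambda]$-linear map $M\to\CC[\lambda]^n$ given by $Y\mapsto\bigl((Y|\Lambda_{m_b})\bigr)_b$. By \eqref{pairing} it sends the $\p_\lambda\Lambda_\ell$, $\ell\in E_+$, to a $\CC$-basis. A surjection onto $\CC[\lambda]^n$ from a module with $n$ generators is an isomorphism. Hence the $\p_\lambda\Lambda_\ell$ form a basis of $M$.
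\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(i)}]
Lemma~\ref{flow} shows that $\tau_X$ is a tau function, and Lemma~\ref{generate} shows that it determines $X$.

For $S\in\fs$ the commutator $[\xi,S]$ in $\hat\g$ is central, so
\begin{equation}\label{linear}
\sigma(e^Sv)=\exp\bigl(\Res(\p_\lambda\xi|S)\bigr)\,\sigma(v).
\end{equation}
By \eqref{pairing}, every linear form $\sum c_\ell t_\ell$ occurs as the exponent. Write $e^Se^X=e^{X'}n_0$. Then $\tau_{X'}=\exp(\sum c_\ell t_\ell)\tau_X$. The series attached to $X'$ by Lemma~\ref{flow} is $e^S\Theta(\bt)n_0^{-1}$, so $X$ and $X'$ give the same solution $u$.

For surjectivity it remains to show that every solution comes from some $X$. Write its initial operator as $\Psi^{-1}(\p_x+\Lambda)\Psi$. After a gauge transformation, $\Psi=e^{Y(x)}$ with $Y\in\cX[[x]]$. The operator has no negative powers of $\lambda$, so $\p_x\Psi=-\Psi(\Psi^{-1}\Lambda\Psi)_-$. This is \eqref{SW} for $\ell=1$. Hence $X=Y(0)$ gives the same initial data, and so the same solution.

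To prove \eqref{SZ}, let $\mathcal F$ be the semi-infinite wedge space of charge zero built on $\CC^m[\lambda^{\pm1}]$; see \cite[Chapter~14]{Kac}. Its basis vector $|\nu\rangle$ is the wedge of the vectors with indices $j-\nu_j-1$, $j\geq1$. Through $\pi$ it is an integrable $\hat\g$-module with $K=1/\kappa$, and $\g[\lambda]$ kills $|\varnothing\rangle$. So $d_\pi=1/\kappa$ is a positive integer. Integrable highest weight modules are irreducible \cite[Corollary~10.4]{Kac}. Hence there is an isomorphism
\begin{equation}\label{iso}
U(\hat\g)\,|\varnothing\rangle\;\cong\;U(\hat\g)\,v_0^{\otimes d_\pi}\subset V^{\otimes d_\pi},\qquad |\varnothing\rangle\mapsto v_0^{\otimes d_\pi}.
\end{equation}
It gives $\langle\varnothing|e^\xi e^X|\varnothing\rangle=\tau_X^{d_\pi}$. The matrices $\mathbb L(e^\xi)$ and $\mathbb L(e^X)$ are lower and upper unitriangular, respectively. Therefore $\langle\varnothing|e^\xi|\nu\rangle=s_\nu$ and $\langle\nu|e^X|\varnothing\rangle=r_{X,\nu}$, and \eqref{SZ} follows.
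\end{proof}

\subsection{The termination criterion}

The main step is the following rigidity statement.

\begin{Proposition}\label{rigid}
Let $X\in\cX$, and suppose that $e^{-\ad X}\Lambda$ is a Laurent polynomial in $\lambda$. Then
\[
\tau_X=\exp\Bigl(\sum_{\ell\in E_+} c_\ell t_\ell\Bigr)\,\tau_{X_0}
\]
for some constants $c_\ell$ and some $X_0\in\cX$ with $e^{X_0}\in G_1[\lambda^{-1}]$. In particular $\tau_{X_0}$ is a polynomial.
\end{Proposition}

\begin{proof}
For $y\in\CC^*$ let $\phi_y$ be the automorphism of $G$ that multiplies $E_\alpha$ by $y^{\hgt\alpha}$. For a loop $\gamma$ in $G$ or in $\g$, put $\tilde\gamma(y)=\phi_y^{-1}(\gamma(y^{-h}))$. An element of principal degree $-j$ becomes $y^j$ times a constant. Let $\epsilon$ be a primitive $h$th root of unity. The map $\gamma\mapsto\tilde\gamma$ identifies loops over $\CC((\lambda^{-1}))$ with those loops over $\CC((y))$ that satisfy
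\begin{equation}\label{equiv}
\tilde\gamma(\epsilon y)=\phi_\epsilon^{-1}\bigl(\tilde\gamma(y)\bigr).
\end{equation}
Laurent polynomial loops correspond to Laurent polynomial loops.

We have $\tilde\Lambda=y^{-1}Z$, where $Z=I_++E_{-\theta}$, and $\phi_\epsilon Z=\epsilon Z$. The element $Z$ is regular semisimple \cite{Kostant}, so its centralizer $T'$ in $G$ is a maximal torus. Let $\Theta=e^X$. Then $\tilde\Theta\in G[[y]]$ and $\tilde\Theta(0)=1$.

The series $f(y)=\Ad(\tilde\Theta^{-1})Z$ is a power series, and by hypothesis it is also a Laurent polynomial. So it is a polynomial. Invariant polynomials take the same values on $f(y)$ as on $Z$. Thus $f$ is a morphism from the affine line to the orbit of $Z$, which is $T'\backslash G$.

Line bundles on the affine line are trivial, and hence so are $T'$-bundles. Therefore $f=\Ad(g^{-1})Z$ for some $g\in G[y]$. Since $f(0)=Z$, we may assume $g(0)=1$. This determines $g$, because every morphism from the affine line to $T'$ is constant.

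From \eqref{equiv} for $\tilde\Theta$ we get $f(\epsilon y)=\epsilon\,\phi_\epsilon^{-1}f(y)$. It follows that $\phi_\epsilon(g(\epsilon y))$ is another lift of $f$ with value $1$ at $y=0$. By uniqueness, $g$ satisfies \eqref{equiv}. So $g=\tilde\gamma$ with $\gamma\in G[\lambda^{\pm1}]$.

Now $\tilde\Theta g^{-1}$ lies in $T'[[y]]$, equals $1$ at $y=0$, and satisfies \eqref{equiv}. Its logarithm is therefore $\tilde S$ for some $S\in\fs$. Hence $\gamma=e^{-S}e^X$ is a Laurent polynomial loop lying in $\exp\fu$. Write $\gamma=e^{X_0}n_0$ with $n_0\in N$. Then $e^{X_0}\in G_1[\lambda^{-1}]$ and $e^Xv_0=e^Se^{X_0}v_0$. The formula follows from \eqref{linear}. Finally, $\tau_{X_0}$ is a polynomial because $e^{X_0}v_0\in V$ by Section~\ref{grass}.
\end{proof}

\begin{Corollary}\label{onetime}
The conclusion of Proposition~\ref{rigid} holds if $\p_{jh+1}\log\tau_X$ is constant for one $j\ge0$.
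\end{Corollary}

\begin{proof}
The hypothesis gives $(D_{jh+1}w_{k,\ell})(X)=0$ for all $k$ and $\ell$. By Lemma~\ref{generate}, the derivation $D_{jh+1}$ vanishes at $X$. This means that $(\lambda^je^{-\ad X}\Lambda)_-=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(ii)}]
Assume (d). Then $e^Xv_0\in V$, which gives (c). By \eqref{iso}, the vector $e^X|\varnothing\rangle$ is then a finite combination of the $|\nu\rangle$, which gives (a). Each of (a) and (c) implies (b).

Assume (b). Then $\tau_X$ does not depend on $t_{jh+1}$ for large $j$. Corollary~\ref{onetime} gives
\[
\tau_X^{d_\pi}=\exp\Bigl(d_\pi\sum c_\ell t_\ell\Bigr)\tau_{X_0}^{d_\pi}.
\]
Both powers of tau functions here are polynomials with constant term $1$. Restricting to the $t_\ell$-axis shows that $c_\ell=0$ for every $\ell$. So $\tau_X=\tau_{X_0}$, and $X=X_0$ by (i). This is (d).
\end{proof}

\subsection{The hook formula and the classification}

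In type $A_n$, formula \eqref{hook} is the classical hook length formula for $(n+1)$-cores. The proof below adapts to the affine case a Weyl group identity used in finite type by Baumann, Kamnitzer and Knutson \cite{BKK}. See \cite{Casbi} for related product formulas and their link with the hook formulas of Peterson--Proctor and Nakada.

\begin{proof}[Proof of \eqref{hook}]
Let $\hat\h$ be the Cartan subalgebra of $\hat\g$ extended by $\lambda\p_\lambda$, with simple roots $\alpha_0,\dots,\alpha_n$ and simple reflections $r_0,\dots,r_n$. Recall that $\Lambda=\sum_{i=0}^ne_i$. For an extremal weight $\mu$, let $v(\mu)$ be the normalized extremal vector.

Take $y\in\hat\h$ on which distinct weights of $V$ have distinct values. The operator $\Lambda-y$ is triangular and $\mu$ has multiplicity one. So the eigenspace with eigenvalue $-\mu(y)$ is spanned by a single vector
\[
\psi_{y,\mu}=v(\mu)+(\text{vectors of weights }\mu'>\mu).
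\]
The function $F_\mu(y)=\langle\psi_{y,\mu}\rangle$ is rational, and its denominator is a product of forms $(\mu'-\mu)(y)$ with $\mu'>\mu$. We claim that
\begin{equation}\label{colored}
F_\mu(y)=\prod_{\hat\alpha}\hat\alpha(y)^{\mu(\hat\alpha^\vee)},
\end{equation}
where $\hat\alpha$ runs over the positive real roots with $\mu(\hat\alpha^\vee)<0$.

The claim is clear for the highest weight. Suppose it holds for $\mu$, and let $k=\mu(\alpha_i^\vee)>0$. Put $z=\alpha_i(y)$. Then
\[
e^{z\ad f_i}\Lambda=\Lambda-z\alpha_i^\vee-z^2f_i,\qquad e^{z\ad f_i}(r_iy)=r_iy-z^2f_i .
\]
Hence $e^{z\ad f_i}(\Lambda-r_iy)=\Lambda-y$. It follows that $e^{zf_i}\psi_{r_iy,\mu}$ is an eigenvector of $\Lambda-y$ with eigenvalue $-(r_i\mu)(y)$. No $\mu+j\alpha_i$ with $j>0$ is a weight of $V$. So the component of this eigenvector of weight $r_i\mu$ is $z^kf_i^kv(\mu)/k!=z^kv(r_i\mu)$. Thus $e^{zf_i}\psi_{r_iy,\mu}=z^k\psi_{y,r_i\mu}$, and
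\[
F_{r_i\mu}(y)=\alpha_i(y)^{-k}F_\mu(r_iy).
\]
The roots in \eqref{colored} for $r_i\mu$ are $\alpha_i$ and the images under $r_i$ of the roots for $\mu$. This proves \eqref{colored} by induction.

Now specialize to a point $y$ with $\alpha_i(y)=1$ for all $i$, where the denominators do not vanish. There $\Lambda-y=e^\Lambda(-y)e^{-\Lambda}$, so $\psi_{y,\mu}=e^\Lambda v(\mu)$. Let $v(\mu)=v_\beta$. For the real root $\hat\alpha$ of $\lambda^kE_\alpha$ we have
\[
\hat\alpha(y)=\hgt\alpha+kh,\qquad \mu(\hat\alpha^\vee)=\frac{2(\alpha(\beta)+k)}{(\alpha|\alpha)}.
\]
Hence $S_\beta(1,0,\dots)=1/H(\beta)$. Since $S_\beta$ is homogeneous of degree $d(\beta)$, this is \eqref{hook}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(iii)}]
The vector $g_\beta(a)v_\beta$ equals $v_\beta$ plus vectors of lower degree, and $S_\beta\neq0$ by \eqref{hook}. So $\tau_{\beta,a}$ has degree $d(\beta)$ and top part $S_\beta$. By (G2), $\sigma(v_p)\neq0$ for every $p\in\Gr$. We must show that $p\mapsto\sigma(v_p)$ is a bijection onto the polynomial tau functions modulo scalars.

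Given $p$, choose $\bc$ with $\sigma(v_p)(\bc)\neq0$. By \eqref{shift} and (G3), the point $e^{\xi(\bc)}p$ is some $e^X\in G_1[\lambda^{-1}]$. Then $\sigma(v_p)(\bt+\bc)$ is a multiple of $\tau_X$, so $\sigma(v_p)$ is a polynomial tau function. If $\sigma(v_{p'})$ is proportional to $\sigma(v_p)$, the same $\bc$ works for $p'$. By (i) it gives the same $X$, so $p'=p$.

Conversely, let $P$ be a polynomial tau function. By (i), some shift $P(\bt+\bc)$ is a multiple of some $\tau_X$. By (ii), $e^X\in G_1[\lambda^{-1}]$. By \eqref{shift}, $P$ is a multiple of $\sigma(v_p)$ for $p=e^{-\xi(\bc)}e^X\in\Gr$.

It remains to prove \eqref{onedet}. Applying $\lambda^{-\beta}$ to the highest weight vectors in \eqref{iso}, we see that $|\nu(\beta)\rangle$ corresponds to a nonzero multiple of $v_\beta^{\otimes d_\pi}$. So $\tau_{\beta,a}^{d_\pi}$ is a fixed nonzero multiple of $\langle\varnothing|e^\xi g_\beta(a)|\nu(\beta)\rangle$. The matrix $\mathbb L(e^\xi g_\beta(a))$ is lower unitriangular, so this matrix element equals $s_{\nu(\beta)}[e^\xi g_\beta(a)]$.
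\end{proof}

\section{Rational solutions and nilpotent data}\label{s4}

\subsection{Rational solutions}

Say that a formal solution $u$ is \emph{rational and decaying in $x$} if $u^i=P_i/Q$, where $P_i$ and $Q$ are polynomials in $x$ whose coefficients are formal series in the other times, and $\deg_xP_i<\deg_xQ$.

\begin{Theorem}\label{rational}
For a formal solution $u$ of the DS hierarchy of $\g$-type, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] One of the polynomials $\tau_{\beta,a}$ is a tau function of $u$.
\item[\rm(b)] Some tau function of $u$ is a polynomial in $t_1$, with coefficients that are formal series in the other times.
\item[\rm(c)] The solution $u$ is rational and decaying in $x$.
\item[\rm(d)] Some tau function of $u$ is independent of one of the times $t_{jh+1}$.
\item[\rm(e)] The initial data $u^i(x)$ are rational functions vanishing at infinity, and for every $\lambda\neq0$ all solutions of the initial system $\pi(\cL^{\rm can})\psi=0$ are meromorphic in $x\in\CC$.
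\end{enumerate}
\end{Theorem}

Besides the KdV results quoted in the introduction, see \cite{VW,Weikard} for type $A$, and \cite{GM} for a recent extension of \cite{DG} in a different direction. Feigin and Frenkel \cite{FF} relate rational KdV solutions to the affine Grassmannian and indicate that a similar picture should hold in other types.

As was done for KdV in \cite{GUW}, we use Halphen's theorem for systems \cite[Theorem~2.4]{GUW}. It says the following. Suppose a system $\psi'=A(x)\psi$ has rational coefficients bounded at infinity and has a meromorphic fundamental matrix. Then it has a fundamental matrix $P(x)e^{xJ}$ with $P$ rational and $J$ constant.

\begin{proof}
The variable $\p_x^ju^i$ has weight at most $h(j+1)$. Hence
\begin{equation}\label{decay}
\text{if all } u^i=O(x^{-1}), \text{ a homogeneous differential polynomial of weight } D \text{ is } O(x^{-D/h}).
\end{equation}

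The implication (a)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(c). By Lemmas~\ref{flow} and~\ref{generate}, each $u^i$ is a universal polynomial in the functions $\p_1^k\p_\ell\log\tau$. Every $\exp\sum c_\ell t_\ell$ is a tau function of $u=0$. So each monomial of this polynomial contains a factor with $k\geq1$. Under (b), the functions $\p_\ell\tau/\tau$ are rational in $x$ and bounded at infinity, and their $x$-derivatives vanish there. This gives (c).

(c)$\Rightarrow$(d). The function $Q^2\p_\ell u^i$ is a polynomial in $x$. By \eqref{decay} it vanishes at infinity when $\ell>2h\deg_xQ$. So $\p_\ell u=0$ for such $\ell$. Then $\p_1\Omega_{k,\ell}=\p_\ell\Omega_{k,1}=0$ for all $k$. As $\Omega_{k,\ell}$ is rational in $x$ and vanishes at infinity, it is zero. Thus $\p_\ell\log\tau$ is a constant $c$, and $e^{-ct_\ell}\tau$ is independent of $t_\ell$. Take $\ell=jh+1$ with $j$ large.

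(d)$\Rightarrow$(a). This follows from Corollary~\ref{onetime} and Theorem~\ref{main}.

(a)$\Rightarrow$(e). By \eqref{hook}, the degree of $\tau_{\beta,a}$ in $t_1$ does not drop when the other times are set to zero. So the argument for (b)$\Rightarrow$(c) shows that the initial data are rational and vanish at infinity.

Let $\tau_X$ be the normalization of $\tau_{\beta,a}$, and put $\Theta(x)=\Theta(-x,0,\dots)$. By Lemma~\ref{generate}, the coefficients of $\Theta(x)$ are rational in $x$. The matrix $\Theta(0)=e^X$ is a polynomial in $\lambda^{-1}$. By the second form of \eqref{SW}, each $x$-derivative of $\Theta$ at $0$ is a sum of terms $A\,\Theta(0)B$ with $A$ and $B$ polynomial in $\lambda$. So $\Theta(x)$ is also a polynomial in $\lambda^{-1}$. For $\lambda\neq0$, the matrix $\Theta(x)^{-1}e^{-x\Lambda}$ is then a meromorphic fundamental matrix of $\cL$. The gauge transformation to $\cL^{\rm can}$ is rational, and (e) follows.

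(e)$\Rightarrow$(a). Let $R$ be the resolvent $R_1$ of the initial operator $\cL^{\rm can}$. Its coefficients are rational in $x$. By \eqref{decay}, their expansions at infinity form a series
\[
R=\sum_{k\geq0}R^{(k)}(\lambda)\,x^{-k}
\]
in which every $R^{(k)}$ is a Laurent polynomial. So we may give $\lambda$ any nonzero value, and the relation $[\cL^{\rm can},R]=0$ persists.

Fix such a value, and let $Pe^{xJ}$ be given by Halphen's theorem. The matrix $Y=P^{-1}RP$ has entries in $\CC((x^{-1}))$ and satisfies $Y'=[J,Y]$. Such a solution is a polynomial. Indeed, on a generalized eigenspace of $\ad_J$ with nonzero eigenvalue it vanishes, as one sees from its leading term. On the generalized kernel, a high derivative of it vanishes.

Hence $R$ is rational in $x$ for each fixed $\lambda\neq0$. It solves a linear system whose finite singular points are poles of the $u^i$. Let $Q$ be the least common denominator of the $u^i(x)$, so that $Q(0)\neq0$. For each $\lambda\neq0$ there is an integer $M$ such that $Q^MR$ is a polynomial in $x$. One value of $M$ works for infinitely many $\lambda$. The coefficients of the negative powers of $x$ in $Q^MR$ are then Laurent polynomials with infinitely many zeros, so they vanish. Thus $Q^MR\in L(\g)[x]$, and $R|_{x=0}\in L(\g)$.

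Choose $X$ giving the solution $u$. Then $R|_{x=0}$ is conjugate under $N$ to $e^{-\ad X}\Lambda$. Proposition~\ref{rigid} and Theorem~\ref{main}\,(iii) give (a).
\end{proof}

\subsection{Nilpotent data}

Call $X\in\cX$ nilpotent if $\pi(X)$ is a nilpotent matrix. This property does not depend on the faithful representation $\pi$.

\begin{Theorem}\label{nilpotent}
Suppose that $\g$ is not of type $A_1,\dots,A_6$, $B_2$, $B_3$, $C_3$, $D_4$ or $G_2$. Then there are polynomial tau functions of the DS hierarchy of $\g$-type none of whose shifts is a multiple of $\tau_X$ with $X$ nilpotent.
\end{Theorem}

For $A_1$, nilpotent data do give all polynomial tau functions up to shifts \cite{AM,CDY}. We do not decide the other ten cases.

The proof is a dimension count. For dominant $\mu\in Q^\vee$ put $\rho(\mu)=\frac12\sum_{\alpha>0}\alpha(\mu)$. The orbit $\Gr^\mu=G(\cO)\lambda^\mu$ is smooth and irreducible of dimension $2\rho(\mu)$. Its closure is normal and has rational singularities \cite[Theorem~8.2.2]{Kumar}. Its boundary has codimension at least two, because all orbits have even dimension. Let $W$ and $\overline W$ be the intersections of $\Gr^\mu$ and of its closure with the big cell $G_1[\lambda^{-1}]$.

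\begin{Proposition}\label{unip}
The subvariety $\mathcal U\subset W$ of unipotent loops has dimension at most $\rho(\mu)+\dim\fn$.
\end{Proposition}

The symplectic form below is the usual one on such slices; cf.\ \cite{KWWY}. The argument is modelled on the isotropy of the global nilpotent cone, due to Laumon, Faltings and Ginzburg; see \cite{Ginzburg}.

\begin{proof}
\emph{Step 1: a nondegenerate $2$-form.} Let $\gamma\in G(\cK)$. For $\eta\in\g(\cO)+\Ad_\gamma\g(\cO)$, choose $\eta'\in\g(\cO)$ with $\eta-\eta'\in\Ad_\gamma\g(\cO)$. Put
\[
\omega_\gamma(\eta_1,\eta_2)=\Res\bigl[(\eta_1'|\eta_2)-(\eta_2'|\eta_1)\bigr].
\]
Both $\g(\cO)$ and $\Ad_\gamma\g(\cO)$ are isotropic for $\Res(\cdot|\cdot)$. So $\omega_\gamma$ does not depend on the choices, and
\begin{equation}\label{sym}
\Res(\eta_1|\eta_2)=\Res\bigl[(\eta_1'|\eta_2)+(\eta_2'|\eta_1)\bigr].
\end{equation}
Represent a tangent vector $\delta\gamma$ to $W$ by $\eta=\delta\gamma\,\gamma^{-1}$. It lies in both $\lambda^{-1}\g[\lambda^{-1}]$ and $\g(\cO)+\Ad_\gamma\g(\cO)$. In this way $\omega$ is a regular $2$-form on $W$.

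For tangent vectors the left side of \eqref{sym} vanishes, so $\omega_\gamma(\eta_1,\eta_2)=2\Res(\eta_1'|\eta_2)$. Since $W$ is open in a $G(\cO)$-orbit, every element of $\g(\cO)$ occurs as some $\eta_1'$. Hence $\omega$ is nondegenerate.

\emph{Step 2: $\omega$ pulls back to zero on every holomorphic family of $N$-valued loops in $W$.} The torus $T=\exp\h$ acts on $\overline W$ by conjugation and preserves $\omega$. Rescaling $\lambda$ gives a commuting action of $\CC^*$, which multiplies $\omega$ by a nontrivial character. Choose a projective resolution $\widetilde W\to\overline W$ that is equivariant for both actions and is an isomorphism over $W$. On a variety with rational singularities, every holomorphic form on the smooth locus extends to any resolution \cite[Corollary~1.8]{KS}. As $\overline W\setminus W$ has codimension at least two, $\omega$ extends to $\widetilde W$.

Let $\chi\colon\CC^*\to T$ be the cocharacter $-2\rho^\vee$. A loop fixed by $\chi$ is a $T$-valued polynomial in $\lambda^{-1}$, hence constant. So the only fixed point in $\overline W$ is $1$. Each component $F$ of the fixed locus in $\widetilde W$ is therefore smooth and projective. A holomorphic form on $F$ is determined by its cohomology class, so it is invariant under the connected group of rescalings of $\lambda$. This forces $\omega|_F=0$.

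Let $F^+$ be the smooth locally closed variety of points that tend to $F$ under $\chi(s)$ as $s\to0$ \cite{BB}. Letting $s\to0$ in $\chi(s)^*\omega=\omega$ shows that $\omega|_{F^+}$ is the pullback of $\omega|_F$. So it is zero.

Every $N$-valued loop in $W$ tends to $1$ in $\overline W$. By properness it lies in one of the finitely many $F^+$. On a dense open set of parameters, a holomorphic family of such loops stays locally in a single $F^+$. The assertion follows.

\emph{Step 3: families of unipotent loops.} Let $B=TN$. A unipotent element of $G(\CC(\lambda))$ is conjugate over $\CC(\lambda)$ to an element of $N(\CC(\lambda))$ \cite{BT}. So for $\gamma\in\mathcal U$ there is a morphism $\varphi\colon\PP^1\to G/B$ such that $\gamma(\lambda)$ lies in the unipotent radical of the Borel subgroup $\varphi(\lambda)$ for all $\lambda\neq0$. Conjugating by a constant, we can arrange that $\varphi(\infty)=B$. This costs $\dim G/B=\dim\fn$ parameters.

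The pairs $(\gamma,\varphi)$ with $\varphi(\infty)=B$ form a countable union of smooth varieties. We show that $\omega$ pulls back to zero on each of them. By Step~1 and generic smoothness, their images in $W$ then have dimension at most $\rho(\mu)$, and the proposition follows.

Consider a local holomorphic family of such pairs, and two tangent vectors $\delta_1,\delta_2$ to the parameter space. Near any point of $\PP^1$, lift $\varphi$ to a holomorphic $G$-valued function $g$ of $\lambda$ and of the parameters. Then $\gamma=gzg^{-1}$, where $z$ is $N$-valued. Put
\[
\eta_i=\delta_i\gamma\,\gamma^{-1},\qquad Y_i=\delta_ig\,g^{-1},\qquad
\zeta_i=\eta_i-(1-\Ad_\gamma)Y_i=\Ad_g(\delta_iz\,z^{-1})\in\Ad_g\fn,
\]
and define
\[
f(\lambda)=(Y_1|\eta_2)-(Y_2|\eta_1)-(\zeta_1|\Ad_\gamma Y_2)+(\zeta_2|\Ad_\gamma Y_1).
\]
Another lift changes each $Y_i$ by an element of $\Ad_g\fb$. Adding $b\in\Ad_g\fb$ to $Y_1$ changes $f$ by
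\[
(b|\eta_2)+\bigl((1-\Ad_\gamma)b\,\big|\Ad_\gamma Y_2\bigr)+(\zeta_2|\Ad_\gamma b)=(b|\zeta_2)+(\zeta_2|\Ad_\gamma b)=0,
\]
because $\fb$ is orthogonal to $\fn$. The same holds for $Y_2$. So $f$ is a well-defined holomorphic function on $\PP^1\setminus\{0\}$.

Near infinity we may take $g(\infty)=1$ throughout the family. Then $Y_i$, $\eta_i$ and $\zeta_i$ are $O(\lambda^{-1})$, so $f=O(\lambda^{-2})$. By the residue theorem, $\Res f=0$ at $\lambda=0$.

Near $\lambda=0$ we have $g\in G(\cO)$ and $Y_i\in\g(\cO)$, so we may take $\eta_i'=Y_i+\zeta_i'$. The isotropy used in Step~1 gives $\Res(\zeta_i'|(1-\Ad_\gamma)Y_j)=-\Res(\zeta_i|\Ad_\gamma Y_j)$. Therefore
\[
\omega_\gamma(\eta_1,\eta_2)=\Res f+\omega_\gamma(\zeta_1,\zeta_2)=\omega_z(\delta_1z\,z^{-1},\,\delta_2z\,z^{-1}).
\]
Factor $z=z_-z_+$, with $z_+\in N(\cO)$ and $z_-$ an $N$-valued element of $G_1[\lambda^{-1}]$. Then $z_-$ is a holomorphic family in $W$, and $\omega_z=\omega_{z_-}$. The difference $\delta_iz\,z^{-1}-\delta_iz_-\,z_-^{-1}$ lies in $\fn(\cK)\cap\Ad_z\g(\cO)$. For $\varepsilon$ in this intersection and $\eta\in\fn(\cK)$ in the domain of $\omega_z$, we have
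\[
\omega_z(\varepsilon,\eta)=-\Res(\eta'|\varepsilon)=-\Res(\eta|\varepsilon)=0 .
\]
So we may replace $z$ by $z_-$, and Step~2 gives $\omega_\gamma(\eta_1,\eta_2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nilpotent}]
Let $\tp(\mu)$ be the sum of the $n$ largest numbers among the $\alpha(\mu)$, $\alpha>0$. Shifts of the times act on $\Gr^\mu$ through a finite-dimensional unipotent algebraic group $\Gamma$. The tangent space of $\Gr^\mu$ at $\gamma G(\cO)$ is the $\cO$-module
\[
\g(\cO)\big/\bigl(\g(\cO)\cap\Ad_\gamma\g(\cO)\bigr)\;\cong\;\bigoplus_{\alpha>0}\cO/\lambda^{\alpha(\mu)}\cO .
\]
The tangent space of the $\Gamma$-orbit is the submodule generated by $\Lambda_{m_1},\dots,\Lambda_{m_n}$. It has at most $n$ invariant factors, and these are bounded by the largest invariant factors of the whole module. So every $\Gamma$-orbit has dimension at most $\tp(\mu)$.

Suppose the theorem fails for $\g$. Then for each $p\in\Gr^\mu$, some shift of $\sigma(v_p)$ is a multiple of $\tau_X$ with $X$ nilpotent. By Theorem~\ref{main}, the loop $e^X$ lies in $G_1[\lambda^{-1}]$ and equals the shifted point. Hence $\Gr^\mu=\Gamma\cdot\mathcal U$, and Proposition~\ref{unip} gives
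\[
2\rho(\mu)\leq\rho(\mu)+\dim\fn+\tp(\mu).
\]
Applying this to large multiples of $\mu$, we obtain $\rho(\mu)\leq\tp(\mu)$ for every dominant coweight $\mu$.

For $\mu=\theta^\vee$ we have $\theta(\mu)=2$, and $\alpha(\mu)\leq1$ for all other roots. Since $\rho(\theta^\vee)=h^\vee-1$, we get $h^\vee\leq n+2$. This is false for $B_n$ with $n\geq4$, for $D_n$ with $n\geq5$, and for $E_6$, $E_7$, $E_8$ and $F_4$.

For $A_n$ take the fundamental coweight with index $\lfloor(n+1)/2\rfloor$, and for $C_n$ the one with index $n$. Then $\alpha(\mu)\leq1$ for all roots, so $\tp(\mu)\leq n$. But $2\rho(\mu)$ equals $\lfloor(n+1)^2/4\rfloor$ and $n(n+1)/2$, respectively. These numbers exceed $2n$ for $n\geq7$ and $n\geq4$, respectively. This is a contradiction in all the stated cases.
\end{proof}

\subsection{Examples}

\subsubsection{The $A_1$ and $A_2$ cases}

For $A_1$ and $\beta=\theta^\vee,\,-\theta^\vee,\,2\theta^\vee,\,-2\theta^\vee$ we get $d(\beta)=1,3,6,10$ and $H(\beta)=1,3,45,4725$. These are the degrees and leading denominators of the four tau functions in \cite[Section~4.2.1]{CDY}.

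For $A_2$ and $\beta=2\theta^\vee,\,-2\theta^\vee$ we get $d(\beta)=8,16$ and $H(\beta)=448,\ 22528000$. The highest powers of $t_1$ in the two examples of \cite[Section~4.2.2]{CDY} are indeed $-(a_1a_3/2)^2\,t_1^{d(\beta)}/H(\beta)$.

\subsubsection{The $G_2$ case}

Let $\alpha_1$ be the short simple root, and identify $\h$ with $\h^*$ by the invariant form. The table lists all families of nonconstant polynomial tau functions of degree at most $11$. A pair $(i,j)$ stands for $\beta=i\alpha_1+j\alpha_2$.
\[
\begin{array}{c|ccccccc}
\beta&(3,2)&(3,1)&(0,1)&(0,-1)&(6,3)&(-3,-1)&(-3,-2)\\ \hline
\text{degree } d(\beta)&1&2&5&7&9&10&11\\
\text{parameters } |I(\beta)|&1&2&3&4&5&5&6\\
H(\beta)&1&2&20&280&6048&21600&237600
\end{array}
\]
In particular, the DS hierarchy of $G_2$-type has no polynomial tau function of degree $3$, $4$, $6$ or $8$.

\end{document}
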